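\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Coloring Quadtrees and Homothetic Packings\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find how many colors are needed to give adjacent cells of a
$d$-dimensional quadtree different colors. When adjacency means sharing
part of a facet, the worst case is exactly four colors for balanced trees
with $d\ge3$, and exactly $d+2$ for unbalanced trees. When any contact
counts, the worst case is $\Theta(2^d)$, with or without balance. The
$O(2^d)$ upper bound holds for every packing of axis-parallel cubes of
arbitrary sizes, and for list coloring. We also show that a packing of
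homothets of any convex body can be colored with $(\sqrt7+o(1))^d$ colors.
The last two bounds improve exponentially on the $3^d$ colors guaranteed by
the greedy algorithm.
\end{abstract}

\section{Introduction}

A {\em $d$-dimensional quadtree} is obtained from a cube in $\R^d$ by
repeatedly splitting a cube into $2^d$ {\em children} of half its side
length. The closed cubes that are left unsplit are its {\em cells}. For
$d=3$ such a tree is called an octree. If the cells are the elements of a
finite element mesh, then a coloring in which adjacent cells differ is a
schedule for processing them in parallel, with one round per color.

Two cells are {\em facet adjacent} if their intersection has dimension
$d-1$, and {\em corner adjacent} if they intersect at all. A tree is
{\em balanced} if the side lengths of facet-adjacent cells differ by a
factor of at most two. The two kinds of adjacency, with and without balance,
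give four coloring problems. Eppstein, Bern, and Hutchings \cite{EBH},
following work of Benantar et al., studied all four in the plane. For facet
adjacency they found the exact answers, three colors with balance and four
without. For corner adjacency they showed that the answer is five or six.

Less is known in higher dimensions. The shape of the cells matters: Reed
and Allwright \cite{RA} partitioned a three-dimensional box into boxes that
need arbitrarily many colors, and Eilers et al.\ \cite{EJRT} studied how
many colors congruent boxes need. For cubes there is a bound that holds
much more generally. A {\em homothet} of a convex body $K\subset\R^d$ is a
set $x+\lambda K$ with $\lambda>0$, and a {\em packing} is a finite family
of sets with disjoint interiors. By Hadwiger's theorem \cite{Had}, a
smallest member of a packing of homothets touches at most $3^d-1$ others,
so the greedy algorithm uses at most $3^d$ colors. The same count is used
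for comparable boxes by Dvo\v{r}\'ak et al.\ \cite{DGLTU}; for related
questions in normed spaces see Swanepoel's survey \cite{Swa}. Counting
neighbors cannot give a better base than 3, because every subgraph ordering
of a large uniform grid has a cell with about $3^d/2$ earlier neighbors. We
know of no earlier bound with a smaller base, for packings of general
homothets, for cubes of mixed sizes, or for quadtrees.

Our main result is that $100\cdot2^d$ colors suffice for every packing of
axis-parallel cubes. Since $2^d$ cubes can meet at a point, this is optimal
up to the constant. A related argument gives $O(7^{d/2}d^2\log d)$ colors
for homothets of an arbitrary convex body. For quadtrees we obtain the
following worst-case numbers of colors in every dimension $d\ge3$.
\begin{center}
\begin{tabular}{l|cc}
 & balanced & unbalanced\\ \hline
facet adjacency & $4$ & $d+2$\\
corner adjacency & $\Theta(2^d)$ & $\Theta(2^d)$
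\end{tabular}
\end{center}
For fixed $d$ the colorings can be found in linear time, expected in the
corner-adjacent case. We also show that corner adjacency can force
$1.02\cdot2^d$ colors, so the size of the largest clique is not the answer
even asymptotically. We do not decide between five and six colors in the
plane. Throughout, $d\ge2$.

\section{Balanced facet adjacency}

\begin{theorem}\label{balfacet}
Under facet adjacency, four colors suffice for every balanced
$d$-dimensional quadtree. For each $d\ge3$, some balanced tree needs four.
\end{theorem}

\begin{proof}
A cell of depth $k$ belongs to the regular grid of all cubes of depth $k$,
and has integer coordinates in that grid. Color it by two bits: the parity
of $k$, and the parity of the sum of its coordinates. Facet-adjacent cells
either have consecutive depths, and differ in the first bit, or have equal
depths, and differ in the second. Both bits can be computed top-down in
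linear time.

For the lower bound, first let $d=3$. Split the cube $[0,8]^3$, and then
split its four lower children. Write $(i,j,k)$ for the resulting cube of
side two with least corner $(2i,2j,2k)$, where $k\in\{0,1\}$. Finally split
$(0,j,0)$ and $(2,j,0)$ for $j=0,1$. No cell of side one touches a cell of
side four, so the tree is balanced.

Suppose that it has a three-coloring. Let $H$ be one of the last four cubes
split, and let $U$ and $V$ be cells of side two that lie across
perpendicular facets of $H$. The two children of $H$ along the common edge
of those facets are adjacent to each other and to both $U$ and $V$. Hence
$U$ and $V$ have the same color. It follows that, for $j=0,1$, the cells
$(0,j,1)$, $(1,j,0)$, and $(2,j,1)$ share a color $u_j$. We have
$u_0\ne u_1$, since $(0,0,1)$ and $(0,1,1)$ are adjacent. Each of the cells
$[0,4]\times[0,4]\times[4,8]$ and $[4,8]\times[0,4]\times[4,8]$ has
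neighbors colored $u_0$ and $u_1$, so both have the third color. But these
two cells are adjacent.

For $d>3$, split a subcube of $[0,8]^d$ exactly when its projection to the
first three coordinates is split in this octree. The result is balanced,
and its cells that meet the subspace $x_4=\dots=x_d=0$ have the same
adjacencies as the cells of the octree.
\end{proof}

\section{Unbalanced facet adjacency}

Without balance the number of colors grows with the dimension. The
algorithm in the next proof is the planar one of \cite{EBH}, which extends
directly.

\begin{theorem}\label{unbalfacet}
Under facet adjacency, $d+2$ colors suffice for every $d$-dimensional
quadtree, and some trees need this many.
\end{theorem}

\begin{proof}
Perform the splits in order of decreasing size, keeping the current cells
properly colored. The children of a cube $P$ are indexed by $\{0,1\}^d$.
Call a child even or odd according to the sum of its index. When $P$ is
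split, its even children inherit its color. No two of them are adjacent,
and their neighbors outside $P$ were neighbors of $P$, so this causes no
conflict.

No current cell is smaller than a child of $P$. An odd child therefore has
at most one neighbor across each of its $d$ facets on the boundary of $P$.
Its other neighbors are even children. It sees at most $d+1$ colors, and
can be given another. If every node of the tree keeps a pointer across each
facet to the smallest node at least as large as itself, each split takes
constant time for fixed $d$.

For $d=2$, a tree that needs four colors is given in
\cite[Theorem~3]{EBH}. Suppose that a tree $T$ on $[0,1]^d$ needs $d+2$
colors. Split $[0,2]^d\times[-1,1]$ once, and keep $A=[0,1]^d\times[-1,0]$
as a cell. Within $[0,1]^{d+1}$, split a cube exactly when it touches $A$
and its bottom facet is split in $T$. The cells resting on $A$ have the
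adjacencies of $T$, and all are facet adjacent to $A$. So the new tree, of
dimension $d+1$, needs $d+3$ colors.
\end{proof}

\section{Balanced corner adjacency}

A uniform grid can be colored with $2^d$ colors, using the parities of the
coordinates. Allowing a second cell size already costs a constant factor.

\begin{theorem}\label{lower}
For every $d$ there is a balanced $d$-dimensional quadtree that needs at
least $\frac{51}{50}\,2^d$ colors under corner adjacency.
\end{theorem}

\begin{proof}
We begin in the plane. Divide $[0,8]^2$ into unit squares, and then split
$[2,3]^2$ and $[5,6]^2$. Mark the 49 {\em grid points} $\{1,\dots,7\}^2$
and the centers of the two split squares. Four cells meet at each of these
51 points. We claim that no set $I$ of pairwise disjoint cells covers all
of them.

Suppose that $I$ does. It contains exactly one child of each split square,
and these two children cover grid points $(x_1,y_1)\in\{2,3\}^2$ and
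$(x_2,y_2)\in\{5,6\}^2$, which we call {\em special}. Every other grid point
$v$ is a corner of exactly one unit square in $I$. Let $a(v)$ and $b(v)$ be
the parities of the two coordinates of the lower left corner of that
square. If two non-special points are consecutive in a row, then either
they lie in the same square, or the first is on the right side of its
square and the second is on the left side of its square. In both cases they
have the same value of $a$. Likewise, consecutive non-special points in a
column have the same value of $b$.

Consider a special point $(x,y)$. It is not a corner of a unit square in
$I$. So the squares covering $(x-1,y)$ and $(x+1,y)$ have their left sides
at $x-2$ and $x+1$. Thus, in row $y$, the function $a$ takes one value to
the left of the special point and the other value to its right. Rows $y-1$
and $y+1$ have no special point, so $a$ is constant on each of them. A
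square from the left part of row $y$ and a square from the right part
therefore cannot both extend upward from that row, or both extend downward.
Hence all squares of the left part extend one way and all squares of the
right part extend the other way. That is, $b$ also takes one value to the
left of the special point and the other value to its right.

Applying this to both special points, and using $x_1+1<x_2$, we get
$$b(x_1-1,y_1)\ne b(x_1+1,y_1)\qquad\mbox{and}\qquad
  b(x_1-1,y_2)=b(x_1+1,y_2).$$
But columns $x_1-1$ and $x_1+1$ have no special point, so $b$ is constant
on each. This contradiction proves the claim.

In dimension $d$, divide $[0,8]^d$ into unit cubes, and split those that
project to one of the two split squares. There are only two cell sizes, so
the tree is balanced. For each marked point $q$, mark $(q,4,\dots,4)$. This
point lies in $2^d$ cells, which must all have different colors. Among the
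cells that meet the plane $x_3=\dots=x_d=4$, those of any one color project
to pairwise disjoint cells of the planar tree, and so cover at most 50
marked points. A coloring with $k$ colors thus has $50k\ge51\cdot2^d$.
\end{proof}

\section{Unbalanced corner adjacency}

We prove the upper bound for list coloring, because the induction requires
it. A graph is {\em $m$-choosable} if, whenever each vertex is given a list
of at least $m$ colors, there is a proper coloring in which each vertex
gets a color from its list. The {\em touching graph} of a packing joins two
members when they intersect.

We use the Lov\'asz Local Lemma \cite{AS} in the following form. Suppose
that each of finitely many bad events has probability at most $q$, and is
mutually independent of all the others except at most $D-1$. If $eqD\le1$,
then with positive probability no bad event occurs. We also use Hoeffding's
inequality \cite{Hoe}: the number of successes in $m$ independent trials
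with success probability $p$ is at most $mp-t$ with probability at most
$\exp(-2t^2/m)$.

\begin{theorem}\label{cubes}
The touching graph of any packing of axis-parallel cubes in $\R^d$ is
$(100\cdot2^d)$-choosable. In particular, $100\cdot2^d$ colors suffice for
every $d$-dimensional quadtree under corner adjacency.
\end{theorem}

\begin{proof}
We color the cubes one size at a time, starting with the largest. Although
a cube may touch $3^d-1$ cubes of its own size, it touches far fewer that
are strictly larger.

\begin{lemma}\label{larger}
Each cube of the packing touches at most $2^d$ strictly larger cubes.
\end{lemma}

\begin{proof}
Take the cube to be $[0,1]^d$, and choose $\delta>0$ so that all the larger
cubes have side greater than $1+2\delta$. An interval of length greater
than $1+2\delta$ that meets $[0,1]$ has $-\delta$ or $1+\delta$ in its
interior. So each larger neighbor has a point of $\{-\delta,1+\delta\}^d$
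in its interior, and no two neighbors can have the same one.
\end{proof}

Let $G_d$ be the graph on $\Z^d$ that joins points at $\ell_\infty$
distance one. Let $c_d$ be the least $m$ for which every finite subgraph of
$G_d$ is $m$-choosable.

Consider the cubes of one size, scaled to have side one, and send each to
its least corner with all coordinates rounded down. Two cubes with disjoint
interiors are offset by at least one in some coordinate, so they have
different images. Two touching cubes are offset by at most one in every
coordinate, so their images are adjacent. The cubes of one size therefore
form a subgraph of $G_d$. By Lemma~\ref{larger}, when we reach them each
has lost at most $2^d$ colors from its list to its larger neighbors. Hence
the whole packing is $(c_d+2^d)$-choosable, and it remains to prove that
$c_d\le99\cdot2^d$.

In lexicographic order, a point of $G_d$ has $(3^d-1)/2$ earlier neighbors,
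which gives
\begin{equation}\label{greedy}
c_d\le(3^d+1)/2.
\end{equation}
We will show that each added dimension in fact only about doubles $c_d$.
The plan is to give each color either to the even or to the odd layers of
the grid, so that the layers can be colored independently. Dividing the
colors at random in this way is an idea of Erd\H{o}s, Rubin, and Taylor
\cite{ERT}, and Alon \cite{Alon} used repeated random halving for
multipartite graphs. A single division for the whole grid is not enough,
since in a large grid some list may lie entirely on the wrong side of it.
We let the division vary from place to place by having each point follow a
nearby random leader, as in Mat\'ern's thinning \cite{Mat} and the
decompositions of Linial and Saks \cite{LS}.

\begin{lemma}\label{step}
Let $R$ and $m$ be positive integers, and put
$$p=\frac12\left(\frac{2R-1}{2R+1}\right)^{d},\qquad
  \Lambda=1+d\ln(4R+1).$$
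If $mp-\sqrt{m\Lambda/2}\ge c_{d-1}$, then $c_d\le m$.
\end{lemma}

\begin{proof}
Let each point of a finite set $V\subset\Z^d$ have a list of exactly $m$
colors. All distances below are in $\ell_\infty$. For every color $c$ in
these lists and every $z\in\Z^d$ within distance $R$ of $V$, choose a
uniformly random priority in $[0,1]$ and a uniformly random bit, all
independently. The {\em $c$-leader} of $v\in V$ is the point within
distance $R$ of $v$ whose priority for $c$ is least. The point $v$
{\em keeps} a color $c$ of its list if its $c$-leader is within distance
$R-1$ of $v$, and the leader's bit for $c$ equals the parity of the last
coordinate $v_d$.

Suppose that adjacent points $u$ and $v$ both keep $c$. The $c$-leader of
each is within distance $R$ of the other, so the two leaders coincide.
Thus $u_d$ and $v_d$ have the same parity, and since they differ by at most
one, they are equal. In other words, adjacent points in different layers
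$x_d=\mbox{constant}$ keep disjoint sets of colors.

The $c$-leader of $v$ is uniformly distributed over $(2R+1)^d$ points, so
$v$ keeps each color of its list with probability $p$, independently for
different colors. Let the bad event for $v$ be that it keeps fewer than
$c_{d-1}$ colors. By Hoeffding's inequality with $t=\sqrt{m\Lambda/2}$,
this has probability at most $e^{-\Lambda}$. It is determined by the choices
made within distance $R$ of $v$, so it is mutually independent of the bad
events for points at distance greater than $2R$. The Local Lemma applies
with $D=(4R+1)^d$, because $e\cdot e^{-\Lambda}D=1$. So there is an outcome
in which every point keeps at least $c_{d-1}$ colors. Each layer is a
subgraph of a copy of $G_{d-1}$, and can be colored from the colors kept.
Together these colorings are proper on $V$.
\end{proof}

For $d\le7$, inequality (\ref{greedy}) gives $c_d\le9\cdot2^d$. For
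$d\ge7$ we prove by induction that
$$c_d\le a_d2^d,\qquad\mbox{where } a_d=99-594/d.$$
This holds for $d=7$, as $c_7\le1094<a_72^7$. For $d\ge8$, apply
Lemma~\ref{step} with $R=d^3$ and $m=\lfloor a_d2^d\rfloor$. We have
$2p\ge(1-1/R)^d\ge1-d^{-2}$ and $2^{-d}\le d^{-2}$, so
$$mp\ge2^{d-1}\left(a_d-\frac{100}{d^2}\right).$$
Also $\Lambda\le1+d\ln(5d^3)\le d^2$ for $d\ge8$. The sequence
$d^6/2^{d-1}$ is largest at $d=9$, where it is less than 2100. Therefore
$$\sqrt{m\Lambda/2}\le\sqrt{99\cdot2^{d-1}d^2}
 =\frac{2^{d-1}}{d^2}\sqrt{\frac{99\,d^6}{2^{d-1}}}
 \le2^{d-1}\cdot\frac{456}{d^2}.$$
Since $a_d-a_{d-1}=594/(d(d-1))>556/d^2$, we obtain
$$mp-\sqrt{m\Lambda/2}\ge a_{d-1}2^{d-1}\ge c_{d-1},$$
as the lemma requires. Thus $c_d\le99\cdot2^d$ for all $d$, and
Theorem~\ref{cubes} follows.
\end{proof}

The proof is algorithmic. Moser and Tardos \cite{MT} showed that, when the
bad events of the Local Lemma are determined by independent variables,
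repeatedly resampling the variables of a bad event that occurs succeeds
after an expected number of steps linear in the number of events. For fixed
$d$, each step in Lemma~\ref{step} changes and examines a bounded number of
variables, and the recursion has bounded depth. With unit-cost arithmetic
and hashing of grid coordinates, a quadtree is therefore colored in expected
linear time. We have not optimized the constant 100. In low dimensions it is
better to use (\ref{greedy}) directly in the bound $c_d+2^d$, which gives 22
colors for octrees.

\section{Other cell shapes}

The last proof used the grid structure of equal cubes, and a general convex
body has no such structure. However, a packing for which the greedy bound is
large must contain a dense cluster of bodies. We can enlarge that cluster
and use it in place of the grid. Enlarged packings are a standard way to
color all of space so as to avoid one distance \cite{LR,Kup}. Here we need
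only a single finite cluster, and we take it from the graph being colored.

\begin{theorem}\label{convex}
For every convex body $K\subset\R^d$, the touching graph of any packing of
homothets of $K$ can be colored with $O(7^{d/2}d^2\log d)$ colors. The
implied constant is absolute.
\end{theorem}

\begin{proof}
Put the centroid of $K$ at the origin. Then $K\subseteq-dK$, by a classical
theorem of Minkowski and Radon \cite{BF}. Let $\|\cdot\|$ be the norm with
unit ball $B=K-K$. The translates $x+K$ and $y+K$ have disjoint interiors
exactly when $\|x-y\|\ge1$, and the same is true of $x-K$ and $y-K$. Put
$$\rho=1+1/d,\qquad m=\bigl\lceil24(d+1)\,7^{d/2}\bigr\rceil.$$
The first lemma handles bodies of nearly equal size.

\begin{lemma}\label{near}
Let $X$ be a finite set of points at pairwise distances at least one. The
graph on $X$ that joins points at distance at most $\rho$ is $m$-choosable.
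\end{lemma}

\begin{proof}
If every point has fewer than $7^{d/2}$ neighbors, color greedily.
Otherwise, let $P$ be the set of vectors from a point of maximum degree to
its neighbors. Then $|P|\ge7^{d/2}$, $P\subseteq\rho B$, and the points of
$P$ are at pairwise distances at least one. Let $S$ be the union of the open
balls of radius $1/2$ centered at the points of $(1+\rho)P$. Two points in
the same ball are at distance less than one, and two points in different
balls are at distance greater than $\rho$. So no distance between points of
$S$ lies in $[1,\rho]$. Put $r=\frac72\rho^2$. Since
$(1+\rho)\rho+\frac12\le r-\rho$, we have $S\subseteq(r-\rho)B$.

Let each point of $X$ have a list of $m$ colors. For each color $c$, take an
independent Poisson process of unit intensity on $\R^d\times[0,\infty)$,
regarding the last coordinate as time. The $c$-leader of $x\in X$ is the
position of the earliest point of this process in $x+rB$. The point $x$
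keeps a color $c$ of its list if its $c$-leader lies in $x+S$.

Suppose that adjacent points $x$ and $y$ both keep $c$. The leader of each
is within distance $r$ of the other, so they have the same leader $z$. Then
$z-x$ and $z-y$ are points of $S$ whose distance $\|x-y\|$ lies in
$[1,\rho]$, which is impossible. It is therefore enough to find an outcome
in which every point keeps some color.

The $c$-leader of $x$ is uniformly distributed in $x+rB$. Using
$\rho^d\le e$, the probability that $x$ keeps a given color of its list is
$$p=\frac{|P|\,2^{-d}}{r^d}=\frac{|P|}{(7\rho^2)^d}\ge\frac{7^{-d/2}}{8}.$$
So $x$ keeps no color with probability at most $e^{-pm}\le e^{-3d-3}$. This
bad event is mutually independent of those for points at distance greater
than $2r$. The open balls of radius $1/2$ around the points of $X$ are
disjoint. Comparing volumes, the number of points of $X$ within distance
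$2r$ of $x$ is at most
$$(4r+1)^d\le(15\rho^2)^d\le e^2\,15^d.$$
Since $e\cdot e^{-3d-3}\cdot e^2\,15^d\le1$, the Local Lemma gives the
required outcome.
\end{proof}

In particular, $O(7^{d/2}d)$ colors suffice for the minimum-distance graph
of any finite set in any $d$-dimensional normed space. The second lemma
takes the place of Lemma~\ref{larger}. It is a volume argument of the kind
used for pairwise touching homothets by Nasz\'odi \cite{Nas}.

\begin{lemma}\label{far}
Each body of the packing touches at most $2^{d+1}$ bodies whose scale is at
least $d^2$ times its own.
\end{lemma}

\begin{proof}
Translate and scale so that the given body is $K$. Shrink each of the large
neighbors toward a point that it shares with $K$, until it has the form
$y_i+d^2K$. By convexity it stays inside the original neighbor, and it still
meets $K$. Hence
$$y_i\in K-d^2K\subseteq-(d^2+d)K.$$
The bodies $y_i+d^2K$ have disjoint interiors, and therefore so do the
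bodies $y_i-d^2K$. The latter all lie in $-(2d^2+d)K$. Comparing volumes,
there are at most $(2+1/d)^d<2^{d+1}$ of them.
\end{proof}

Put the body $x+\lambda K$ in {\em class} $j$ if
$\rho^j\le\lambda<\rho^{j+1}$. Consider one class, scaled so that $j=0$. For
two of its bodies $x+\lambda K$ and $y+\mu K$, the subsets $x+K$ and $y+K$
have disjoint interiors, so $\|x-y\|\ge1$. If the two bodies touch, then
$x-y\in\mu K-\lambda K\subseteq\rho B$. By Lemma~\ref{near}, the touching
graph of each class is $m$-choosable.

Let $M=1+\lceil2\ln d/\ln\rho\rceil=O(d\log d)$, and give each residue of
$j$ modulo $M$ its own set of $m+2^{d+1}$ colors. Within one residue, color
the classes in decreasing order of $j$. The bodies already colored are more
than $\rho^{M-1}\ge d^2$ times as large as those in the current class. By
Lemma~\ref{far}, each body of the current class still has $m$ colors
available, so the class can be colored. In all we use
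$M(m+2^{d+1})=O(7^{d/2}d^2\log d)$ colors. This proves
Theorem~\ref{convex}.
\end{proof}

\section{Conclusions}

The facet-adjacent problems now have exact answers in every dimension, and
the corner-adjacent problems are settled up to a constant factor. Balance
saves an unbounded factor under facet adjacency, but at most a constant
factor under corner adjacency. The best constant for corner adjacency lies
between $1.02$ and $100$, and the question of \cite{EBH} whether planar
quadtrees ever need a sixth color remains open. For general convex bodies,
the base of the exponential lies between $2$ and $\sqrt7<2.65$. It would be
interesting to know whether $(2+o(1))^d$ colors suffice for every body, as
they do for the cube.

\end{document}
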